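\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\renewcommand{\theenumi}{\textit{\alph{enumi}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Cell}{\mathrm{Cell}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\cosk}{\mathrm{cosk}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bul}{{[\bullet]}}

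\title{The stable homotopy hypothesis for algebraic Picard $n$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define symmetric monoidal weak $n$-groupoids, for all $n\le\infty$, as globular sets with operations and equations. We prove that those with invertible objects have the homotopy theory of stable $n$-types, with either strict or weak maps. For finite $n$, finitely many operations and equations suffice. The comparison is a case of a general theorem which gives globular models for the algebras over any one-sorted algebraic theory in spaces. Applications include a coherence theorem in all dimensions and a presentation of the sphere spectrum by three generators.
\end{abstract}

\maketitle

\section*{Introduction}

A Picard category is a symmetric monoidal groupoid whose objects are invertible. Its isomorphism classes and the automorphisms of its unit are the two homotopy groups of a spectrum, and every spectrum with homotopy in degrees $0$ and $1$ arises in this way \cite{Sin75,JO12}. The \emph{stable homotopy hypothesis} predicts the same in each dimension. Picard $n$-categories should have the homotopy theory of stable $n$-types, the spectra with homotopy in degrees $0,\dots,n$. This asks for more than Thomason's theorem that symmetric monoidal categories model connective spectra \cite{Tho95}, because the homotopy groups are to be read directly from the cells.

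Gurski, Johnson, and Osorno proved the hypothesis for $n=2$ \cite{GJO19}, following their work on the $K$-theory of 2-categories \cite{GJO17b} and on strict and lax maps \cite{GJO17a}. Moser, Ozornova, Paoli, Sarazola, and Verdugo proved it for all $n$ in Tamsamani's model \cite{MOPSV22}, where composites and sums exist but are not specified. For $n\ge3$ we know of no proof for a model that is algebraic in the way that bicategories are.

The unstable question has recently been settled. Grothendieck gave an algebraic definition of $\infty$-groupoid and conjectured that it models spaces \cite{Mal10,Ara13}. Henry reduced this to a statement about pushouts \cite{Hen16}, Henry and Lanari proved the case of 3-groupoids \cite{HL23}, and the preprint \cite{OAI26} proves the conjecture. One cannot obtain the stable statement by taking monoid objects on both sides, since a weak tensor product is not a strict map $X\times X\to X$. Taylor has proposed a framework for $\infty$-groupoids with further algebraic structure, whose homotopy theory rests on a generalized pushout conjecture \cite{Tay26a,Tay26b}. We take up the following problem.

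\begin{problem}
For each $n$, give a finite list of operations and equations on $n$-globular sets which defines Picard $n$-categories, and prove that they have the homotopy theory of stable $n$-types.
\end{problem}

Our definition changes Grothendieck's in one respect. His operations take a single pasting diagram as input. Ours take a finite disjoint union of pasting diagrams, and we provide a cell between two parallel expressions whenever both have degree one in each component. This one rule produces composition, the tensor product, the braiding, and all higher coherence cells. Our first main result, Theorem~\ref{thm:shh}, is the stable homotopy hypothesis for the resulting Picard $n$-categories, for every $n\le\infty$. Our second, Theorem~\ref{thm:finite}, shows that finitely many operations in each dimension suffice. Together they solve the Problem.

The first result is a case of Theorem~\ref{thm:main}, which applies to any one-colored $\infty$-operad and any one-sorted algebraic theory in spaces. In particular it gives globular models for $E_k$-spaces and connective $E_\infty$ ring spectra. Its proof does not use the unstable homotopy hypothesis. We allow the cells of an algebra to form spaces, and then divide the $k$-cells by the $(k+1)$-cells, for one $k$ at a time, working downward. Each step is modeled on Rezk's completion of a Segal space \cite{Rez01}; compare also the flagged groupoids of \cite{AF18}. Our description of free algebras by induction on dimension follows \cite{DFMRV24,Mar24}.

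The finiteness theorem is proved by compactness and does not produce an explicit short list of axioms. For $n=2$ we do not construct a direct comparison with symmetric monoidal bicategories, although the two homotopy theories agree by \cite{GJO19} and Theorem~\ref{thm:shh}.

\subsection*{Outline}
In Section~\ref{sec:signatures} we define signatures and coherators and prove the general comparison, assuming a completion theorem. In Section~\ref{sec:applications} we treat Picard $n$-categories and other examples. In Section~\ref{sec:completion} we prove the completion theorem and use its proof to establish the finiteness theorem.

\section{Signatures presenting homotopy theories}\label{sec:signatures}

We use the language of $\infty$-categories \cite{HTT,HA}. Sets are regarded as discrete objects of the $\infty$-category $\cS$ of spaces, and a map of spaces is \emph{surjective} if it is so on components. A functor from a relative category to an $\infty$-category is an \emph{equivalence of homotopy theories} if it exhibits the target as the localization at the weak equivalences.

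\subsection{Signatures}

Let $D_d$ be the globular set representing $d$-cells and let $\partial D_d$ be its boundary. For a globular space $X$ and a globular set $P$, put $X(P)=\Map(P,X)$ and $\partial_dX=X(\partial D_d)$. Thus
\[
\partial_0X=*,\qquad \partial_{d+1}X=X_d\times_{\partial_dX}X_d .
\]
A point $s$ of $\partial_dX$ is a \emph{$d$-frame}. A \emph{filler} of $s$ is a point in the fiber of $X_d\to\partial_dX$ over $s$. The constant globular space on $Z$ is denoted $cZ$; it has $\partial_d(cZ)=Z^{S^{d-1}}$.

\begin{defn}
The $d$th \emph{matching map} of $f\colon X\to Y$ is
\[
X_d\to\partial_dX\times_{\partial_dY}Y_d .
\]
We say $f$ is \emph{full}, respectively \emph{cartesian}, in dimension $d$ if this map is surjective, respectively an equivalence. We say $f$ is \emph{full} if it is full in all dimensions. When $Y=cZ$ and $\Lambda$ is a union of components of $Z$, the same terms \emph{over $\Lambda$} refer to the matching maps restricted over $\Lambda\subset Y_d$.
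\end{defn}

\begin{lem}\label{lem:full}\leavevmode
\begin{enumerate}
\item Let $f\colon X\to Y$ be full in dimensions $\le d$. Then $X(P)\to Y(P)$ is surjective for finite $P$ of dimension $\le d$. A map $g$ out of $Y$ is full in dimensions $\le d$ if and only if $gf$ is, and likewise over $\Lambda$.
\item For a map of spaces $f$, the map $cf$ is full in dimensions $\le n$ if and only if $f$ is $n$-connected. It is full if and only if $f$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
For (\textit{a}), lift the cells of $P$ one at a time. In particular frames of $Y$ lift to $X$, which gives the second claim. Part (\textit{b}) is the definition of the relative homotopy groups.
\end{proof}

\begin{defn}[Forest]
For globular sets $T_1,\dots,T_m$ with $m\ge0$, let $[T_1,\dots,T_m]$ have objects $0,\dots,m$, with $T_i$ as the globular set of cells from $i-1$ to $i$, and no other cells. The \emph{trees}, or globular pasting diagrams, are the globular sets generated by this operation, starting from $[\,]=D_0$. Write $\Sigma T=[T]$. A \emph{forest} $P$ is a finite, possibly empty, disjoint union of trees, and $\pi_0P$ is its set of trees.
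\end{defn}

Induction on trees gives three facts about a forest $P$.
\begin{itemize}
\item[(T1)] $(cZ)(P)\simeq Z^{\pi_0P}$.
\item[(T2)] For each $d$, there is a subforest of dimension $\le d$ with the same $\pi_0$ and the same cells below dimension $d$.
\item[(T3)] For each $k$, the forest $P$ is obtained from its $(k-1)$-skeleton by attaching finitely many $\Sigma^kT$ along $\partial D_k=\Sigma^k\varnothing$, with each $T$ a tree. Replacing these $T$ by other trees gives a forest with the same $\pi_0$.
\end{itemize}

\begin{defn}[Signature]
A \emph{signature} $\Theta$ consists of sets $\Theta_0,\Theta_1,\dots$ of symbols. Each $\theta\in\Theta_d$ has an \emph{arity} $P_\theta$, a forest of dimension $\le d$, and a \emph{type} $b_\theta\in\partial_dFP_\theta$. Here $F$ denotes the free algebra. An \emph{algebra} is a globular set $X$ with functions
\[
\theta\colon X(P_\theta)\to X_d
\]
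such that $\theta(\sigma)$ fills the image of $b_\theta$ under the extension of $\sigma$ to $FP_\theta$. This is a definition by induction on $d$, since cells below dimension $d$ involve only $\Theta_{<d}$. We require each $\Theta_{d+1}$ to contain an \emph{identity} symbol $\iota_d$, with arity $D_d$ and type $(x,x)$ for the top cell $x$. We write $\Alg$ for the category of algebras and strict maps.
\end{defn}

\begin{defn}[Cellular]
An algebra $X$ is \emph{cellular} if there are sets of \emph{generators} $V_d\subset X_d$ such that
\[
V_d\sqcup\coprod_{\theta\in\Theta_d}X(P_\theta)\to X_d
\]
is a bijection and every $d$-cell is obtained from $V_d$ by finitely many operations in $\Theta_d$. A \emph{cellular inclusion} is a map of cellular algebras sending generators injectively to generators.
\end{defn}

Given a cellular algebra below dimension $d$ and a function $V_d\to\partial_dX$, we extend it to dimension $d$ by taking formal terms. The free algebra $FP$ is the case $V_d=P_d$.

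\begin{defn}[Weak equivalence]
A map of algebras $f\colon X\to Y$ is a \emph{weak equivalence} if, for every $d$-frame $s$ of $X$ and filler $y$ of $fs$, there are a filler $x$ of $s$ and a $(d+1)$-cell $fx\to y$. For a $(d-1)$-cell $u$, let $\pi_d(X,u)$ be the set of $d$-cells $u\to u$ modulo $(d+1)$-cells. Let $\pi_0X$ be the set of objects modulo 1-cells.
\end{defn}

\subsection{Algebras in spaces}

We define the $\infty$-category $\cM^{d}$ of $\Theta_{\le d}$-algebras in $d$-globular spaces by induction, together with Lemma~\ref{lem:cellular}. Start with $\cM^{-1}=*$. Let $\cE^d$ be the $\infty$-category of $d$-globular spaces with an algebra structure below dimension $d$. By Lemma~\ref{lem:cellular} in lower dimensions, each $\theta\in\Theta_d$ gives a cospan
\[
X(P_\theta)\xrightarrow{\ b_\theta\ }\partial_dX\longleftarrow X_d
\]
natural in $X\in\cE^d$. An object of $\cM^d$ is an object of $\cE^d$ with a lift $X(P_\theta)\to X_d$ of each $b_\theta$. Precisely,
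\begin{equation}\label{eq:pullback}
\cM^d=\cE^d\times_{\prod_\theta\Fun(\Lambda^2_2,\cS)}\prod_\theta\Fun(\Delta^2,\cS),
\qquad \cM=\lim_d\cM^d .
\end{equation}
A morphism in $\cM^d$ is a morphism $f$ in $\cE^d$ together with homotopies $f\theta\simeq\theta f$ over $\partial_dY$, where $Y$ is the target. The category $\Alg$ is the full subcategory of $\cM$ on the objects with discrete spaces of cells.

\begin{lem}\label{lem:cellular}
Let $X$ be cellular, let $Y\in\cM^d$, and let $f\colon X\to Y$ be a map of algebras below dimension $d$. The space of extensions of $f$ to dimension $d$ is the product, over $v\in V_d$, of the spaces of fillers of $f(\partial v)$. In particular $\Map(FP,Y)\simeq Y(P)$.
\end{lem}
\begin{proof}
An extension consists of a filler $f(x)$ for each $d$-cell $x$, and a path of fillers from $f(\theta(\sigma))$ to $\theta(f\sigma)$ for each pair $(\theta,\sigma)$. Filter the $d$-cells by their height as terms, with the generators at height $0$. The space of extensions is the limit of the corresponding tower. Each stage after the first adds, for every new cell $\theta(\sigma)$, a point and a path from it to the point $\theta(f\sigma)$, which is already determined. This is a contractible choice.
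\end{proof}

\begin{lem}\label{lem:create}
The $\infty$-categories $\cM^d$ and $\cM$ are presentable. Their forgetful functors to globular spaces are conservative, create limits, and create those colimits which $X\mapsto X(P)$ preserves for every forest $P$.
\end{lem}
\begin{proof}
By induction, the functors in \eqref{eq:pullback} preserve limits and filtered colimits. This gives the claims about limits and presentability \cite[5.5.3.18]{HTT}, and conservativity is clear. Suppose $X$ is the colimit of the underlying globular spaces of algebras $X^i$, with $X(P)=\operatorname{colim}X^i(P)$ for forests $P$. Given the structure on $X$ below dimension $d$, the maps $X^i(P_\theta)\to X^i_d\to X_d$ assemble uniquely to a lift of $b_\theta$. The description of morphisms above shows that the resulting cocone is a colimit.
\end{proof}

\begin{lem}\label{lem:cof}\leavevmode
\begin{enumerate}
\item A cellular inclusion has a pushout in $\cM$ along any map to a cellular algebra. The pushout is again a cellular inclusion.
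\item Every map $X\to Y$ in $\cM$ with $X$ cellular factors as a cellular inclusion followed by a full map.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:cellular}, extending a map along a cellular inclusion amounts to choosing fillers for the new generators, in order of dimension. Adjoining the same generators to the target therefore gives the pushout in (\textit{a}). For (\textit{b}), suppose $X'\to Y$ has been built below dimension $d$. Adjoin to the $d$-dimensional generators of $X$ one generator for each component of $\partial_dX'\times_{\partial_dY}Y_d$, and apply Lemma~\ref{lem:cellular}.
\end{proof}

If $Y\in\Alg$ and $X$ is initial, part (\textit{b}) involves no choices. It gives a functor $Q$ and a natural full map $QY\to Y$. Algebra maps from a cellular algebra to $Y$ correspond to generator-preserving maps to $QY$, so $Q$ is a comonad. Following Garner \cite{Gar10}, a \emph{weak map} from $X$ to $Y$ is a strict map $QX\to Y$.

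\subsection{Coherators}

Let $\bT$ be a one-sorted algebraic theory in spaces, or equivalently a monad on $\cS$ preserving sifted colimits. Let $\cA$ be its $\infty$-category of algebras and $\bT\gen R$ the free algebra on a finite set $R$. We choose an \emph{admissible} union of components $\Lambda(R)\subset\bT\gen R$ in one of two ways.
\begin{itemize}
\item[(I)] The theory is arbitrary and $\Lambda(R)=\bT\gen R$.
\item[(II)] The theory comes from a one-colored $\infty$-operad $\cO$, so that
\[
\bT\gen R=\coprod_m(\cO(m)\times R^m)_{h\mathfrak S_m},
\]
and $\Lambda(R)\simeq\cO(R)$ is the summand indexed by the bijections $\{1,\dots,m\}\to R$.
\end{itemize}

An \emph{interpretation} of $\Theta$ is a functor $\Pi\colon\cA\to\cM$ lifting $Z\mapsto cZ$, with each $\iota_d$ acting as the identity. It gives maps
\[
\varepsilon_P\colon FP\to\Pi\bT\gen{\pi_0P}
\]
sending each tree to the corresponding generator. By (T1) and the Yoneda lemma, an interpretation amounts to choosing, in order of dimension, a filler of $\varepsilon(b_\theta)$ for each symbol $\theta$. We call this filler the \emph{value} of $\theta$.

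\begin{defn}[Coherator]
A signature with an interpretation is a \emph{coherator} for $\bT$ if the value of each symbol is admissible and every $\varepsilon_P$ is full over $\Lambda(\pi_0P)$.
\end{defn}

Coherators exist. Take one symbol in $\Theta_d$ for each forest $P$ of dimension $\le d$, each $s\in\partial_dFP$, and each homotopy class of admissible fillers of $\varepsilon(s)$. Fact (T2) then gives fullness for all forests. From now on $\Theta$ is a coherator.

Call $X\in\cM$ \emph{complete} if all $\iota_d\colon X_d\to X_{d+1}$ are equivalences, and let $\cM_c$ be the full subcategory of complete algebras. We prove the following in Section~\ref{sec:completion}.

\begin{thm}[Completion]\label{thm:completion}
The inclusion $\cM_c\subset\cM$ has a left adjoint $L$, and the unit $X\to LX$ is full.
\end{thm}

\begin{prop}\label{prop:complete}
The functor $\Pi\colon\cA\to\cM_c$ is an equivalence.
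\end{prop}
\begin{proof}
Given a complete algebra below dimension $d\ge1$, there is an essentially unique choice of $X_d\to\partial_dX$ and $\iota_{d-1}$ with $\iota_{d-1}$ an equivalence. So a complete algebra is a space $Z$ with, for each $\theta\in\Theta_d$ other than $\iota_{d-1}$, a lift of
\[
b_\theta\colon Z^{\pi_0P_\theta}\to Z^{S^{d-1}}
\]
through the diagonal. By Lemma~\ref{lem:create} and (T1), the functor $\cM_c\to\cS$ is conservative and preserves limits and sifted colimits. The free complete algebra on a finite set $R$ is $LFR$. By Theorem~\ref{thm:completion} and Lemma~\ref{lem:full}, the map $LFR\to\Pi\bT\gen R$ is an equivalence over $\Lambda(R)$.

In case (I), the two monads therefore agree on finite sets. They preserve sifted colimits, so they agree on all spaces, and $\Pi$ is an equivalence by \cite[4.7.3.16]{HA}.

In case (II), we construct $\infty$-operads $\cO_d$ over $\cO$ whose algebras are the complete objects of $\cM^d$, starting from the trivial operad $\cO_{-1}$. Let $\theta\in\Theta_d$ be different from $\iota_{d-1}$, and put $R=\pi_0P_\theta$. By the Yoneda lemma, $b_\theta$ is a map from $S^{d-1}$ to the free $\cO_{d-1}$-algebra on $R$. Its image in $\bT\gen R$ is admissible, so it lands in the summand $\cO_{d-1}(R)$. Form $\cO_d$ by freely attaching a $d$-cell of arity $R$ along each such map. The values of the symbols define $\cO_d\to\cO$.

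An algebra structure on an object is a map of operads to its endomorphism operad. Applying this in each $\Fun(\Delta^m,\cS)$ shows that colimits of operads give limits of $\infty$-categories of algebras over $\cS$. Hence $\cO_d$ has the required algebras, $\cM_c$ consists of the algebras over $\cO_\infty=\operatorname{colim}\cO_d$, and $\Pi$ is restriction along $\cO_\infty\to\cO$. By the first paragraph, each $\cO_\infty(R)\to\cO(R)$ is an equivalence.
\end{proof}

Define $\Phi\colon\Alg\to\cA$ by $\Pi\Phi X=LX$.

\begin{thm}\label{thm:main}
Let $\Theta$ be a coherator for $\bT$.
\begin{enumerate}
\item A map $f$ is a weak equivalence if and only if $\Phi f$ is an equivalence. There are natural bijections $\pi_0X\cong\pi_0\Phi X$ and $\pi_d(X,u)\cong\pi_d(\Phi X,u)$.
\item The functor $\Phi$ sends $FP$ to $\bT\gen{\pi_0P}$ for each forest $P$, and preserves pushouts of cellular algebras along cellular inclusions.
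\item The functor $\Phi$ is an equivalence of homotopy theories. So is its restriction $\Phi^{-1}\cB\to\cB$ for any full subcategory $\cB\subset\cA$ closed under equivalences.
\end{enumerate}
\end{thm}
\begin{proof}
Since $X\to LX$ is full, every frame of $LX$ lifts to $X$. Moreover, for a $d$-frame $s$ of $X$, fillers of $s$ modulo $(d+1)$-cells correspond bijectively to homotopy classes of fillers of its image. This gives the bijections in (\textit{a}). It also shows that $f$ is a weak equivalence exactly when $Lf$ is full, that is, an equivalence. Part (\textit{b}) follows from (T1) and Lemmas~\ref{lem:cellular} and~\ref{lem:cof}, because $L$ is a left adjoint.

For (\textit{c}), the natural weak equivalence $QX\to X$ lets us replace $\Alg$ by the full subcategory $\Cell$ of cellular algebras. This is a cofibration category with the cellular inclusions as cofibrations. Indeed, Lemma~\ref{lem:cof} supplies pushouts and factorizations, and (\textit{a}) and (\textit{b}) show that trivial cofibrations are stable under pushout.

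We use Cisinski's approximation theorem \cite[dual of 7.6.15]{Cis19} in the following form. Let $\Phi$ be a functor from a cofibration category to a finitely cocomplete $\infty$-category, preserving the initial object and pushouts along cofibrations. Suppose that $\Phi$ inverts exactly the weak equivalences, and that every map $\Phi X\to Z$ factors as the image of a map $X\to X'$ followed by an equivalence. Then $\Phi$ is a localization. Only the last hypothesis remains to be checked. Factor the adjoint map $X\to\Pi Z$ by Lemma~\ref{lem:cof}(\textit{b}). The resulting map $LX'\to\Pi Z$ is full, hence an equivalence.

Finally, the classification diagram of a cofibration category satisfying 2-out-of-6 is levelwise equivalent to a complete Segal space \cite{Mei16}. The classification diagram of $\Cell\cap\Phi^{-1}\cB$ consists, at each level, of the components lying over $\cB$. It therefore presents $\cB$.
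\end{proof}

By (\textit{a}) and (\textit{b}), a pushout of $FD_d\to FD_{d+1}$ along a map to a cellular algebra is a weak equivalence. This is the analogue for our coherators of the pushout conjectures in \cite{Hen16,Tay26b}.

An algebra is \emph{$n$-dimensional} if $\iota_d$ is bijective for $d\ge n$. It is then an $n$-globular set with the operations $\Theta_{\le n}$, subject to one equation for each symbol of $\Theta_{n+1}$. The higher symbols impose nothing. For $n=\infty$ there is no condition.

\begin{thm}\label{thm:truncated}
Let $n\le\infty$ and let $\cB\subset\cA$ be a full subcategory of $n$-truncated algebras, closed under equivalences. The $n$-dimensional algebras in $\Phi^{-1}\cB$ have the homotopy theory $\cB$, both with strict maps and with weak maps.
\end{thm}
\begin{proof}
Put $\tau_\infty X=X$. For finite $n$, let $\tau_nX$ agree with $X$ below dimension $n$, have as $n$-cells those of $X$ modulo $(n+1)$-cells, and have only identities above. The map $X\to\tau_nX$ is full in dimensions $\le n+1$.

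The operations in $\Theta_n$ descend to $\tau_nX$. Indeed, two inputs with the same image in $\tau_nX$ become homotopic in $LX$ relative to their $(n-1)$-skeleton. Their outputs become homotopic fillers, and so are joined by an $(n+1)$-cell of $X$. The equations in $\Theta_{n+1}$ hold because their inputs lift to $X$. Thus $\tau_n$ is the reflection onto $n$-dimensional algebras.

If $\Phi X$ is $n$-truncated, then $X\to\tau_nX$ is full in all dimensions. So the reflection restricts to a relative adjunction on $\Phi^{-1}\cB$ whose unit and counit are weak equivalences. The statement for strict maps follows from Theorem~\ref{thm:main}.

The inclusion of strict maps into weak maps is the identity on objects and has left adjoint $\tau_nQ$. The counit $\tau_nQX\to X$ is a weak equivalence. Give the weak maps the weak equivalences created by this left adjoint. By the main theorem of \cite[\S1]{GJO17a}, an adjunction with these properties is an equivalence of homotopy theories.
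\end{proof}

\section{Applications to monoidal structures}\label{sec:applications}

\subsection{Picard $n$-categories}

For the commutative operad, the notion of coherator is purely combinatorial. Suppose that every commutative monoid $M$ is an algebra below dimension $d$, with underlying globular set $cM$ and with each $\theta$ acting as the sum $M^{\pi_0P_\theta}\to M$. Then each cell of $FP$ below dimension $d$ has a \emph{degree} in $\mathbb N^{\pi_0P}$, where the cells of a tree have the corresponding basis vector as degree. A cell is \emph{linear} if its degree is $(1,\dots,1)$. A frame is linear if its cells are, so the $0$-frame is linear. If all types in $\Theta_d$ are linear, commutative monoids remain algebras in dimension $d$ and the induction continues.

\begin{defn}
A signature is \emph{symmetric monoidal} if all of its types are linear and, for each forest $P$, every linear frame of $FP$ has a linear filler. Its $n$-dimensional algebras are \emph{symmetric monoidal $n$-groupoids}.
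\end{defn}

The canonical example has one symbol in $\Theta_d$ for each forest $P$ of dimension $\le d$ and each linear $d$-frame of $FP$. Trees give composites, inverses, and their coherence cells. The empty forest gives a unit $1$. Two points give a product $x\otimes y$, a braiding $\beta_{x,y}$, and a 2-cell from $\beta_{y,x}\beta_{x,y}$ to the identity. No symbol compares $\beta_{x,x}$ with the identity, because these cells have degree two. For $n=1$ we obtain a groupoid with tensor operations in which all linear diagrams commute, the familiar unbiased form of a symmetric monoidal groupoid.

\begin{defn}
A \emph{Picard $n$-category} is a symmetric monoidal $n$-groupoid in which each object $x$ admits an object $y$ and a 1-cell $x\otimes y\to1$.
\end{defn}

\begin{thm}[Stable homotopy hypothesis]\label{thm:shh}
Fix a symmetric monoidal signature and let $0\le n\le\infty$. Symmetric monoidal $n$-groupoids have the homotopy theory of $n$-truncated $E_\infty$-spaces. Picard $n$-categories have the homotopy theory of connective $n$-truncated spectra. Both equivalences preserve homotopy groups, and both hold for strict maps and for weak maps.
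\end{thm}
\begin{proof}
Take $\cO$ to be the commutative operad, so that $\cA$ is the $\infty$-category of $E_\infty$-spaces. Then $\pi_0\bT\gen R=\mathbb N^R$, and $\Lambda(R)$ is the component of $(1,\dots,1)$, which is contractible. By induction on dimension, each symbol has an essentially unique admissible value, and $\varepsilon_P$ records the degree on components. Since linear frames have linear fillers, the signature is a coherator.

An $n$-dimensional algebra $X$ is Picard exactly when $\pi_0\Phi X$ is a group. Grouplike $E_\infty$-spaces are equivalent to connective spectra \cite{May74,Seg74}. Now apply Theorem~\ref{thm:truncated}.
\end{proof}

The canonical signature is infinite in each dimension. We prove the next result in Section~\ref{sec:finite}.

\begin{thm}[Finiteness]\label{thm:finite}
There is a symmetric monoidal signature with every $\Theta_d$ finite. For each finite $n$, its symmetric monoidal $n$-groupoids are therefore defined by finitely many operations and finitely many equations.
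\end{thm}

\begin{example}[Coherence]
For a forest $P$, the space $\Phi FP=\bT\gen{\pi_0P}$ classifies the groupoid of finite sets over $\pi_0P$. So each 1-cell of $FP$ has an underlying bijection. By Theorem~\ref{thm:main}, two parallel 1-cells are joined by a 2-cell exactly when their bijections agree, and any two parallel cells of dimension $\ge2$ are joined by a higher cell. This applies in every degree, although the signature mentions only linear frames. It is the analogue in all dimensions of coherence for symmetric monoidal bicategories \cite{GO13}.
\end{example}

\begin{example}[The sphere spectrum]
Let $X$ be the cellular algebra with three generators
\[
x,\qquad y,\qquad e\colon x\otimes y\to1 .
\]
By Theorem~\ref{thm:main}(\textit{b}), $\Phi X$ is obtained from the free $E_\infty$-space on $x$ and $y$ by attaching one 1-cell. Hence $\pi_0\Phi X=\mathbb Z$, and $\Phi X$ is its own group completion. The associated spectrum is the cofiber of the diagonal $\mathbb S\to\mathbb S\oplus\mathbb S$, which is $\mathbb S$. Thus the Picard $n$-category $\tau_nX$ models the $n$-type of the sphere spectrum. For any $(d-1)$-cell $u$, the $d$th stable stem is the set of terms $u\to u$ in $x,y,e$, modulo terms of dimension $d+1$.
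\end{example}

\subsection{Other theories}

\begin{example}[$\infty$-groupoids]
For the trivial operad, $\Lambda(R)$ is empty unless $R$ is a point. All arities are trees, and the algebras are $\infty$-groupoids of the kind defined in \cite{Mal10}. Theorem~\ref{thm:main} gives another proof of the homotopy hypothesis \cite{OAI26} for the coherators considered here.
\end{example}

\begin{example}[$k$-tuply monoidal $n$-groupoids]
A coherator for the little $k$-cubes operad defines $k$-tuply monoidal $n$-groupoids. They have the homotopy theory of $n$-truncated $E_k$-spaces. By \cite[5.1.1.7]{HA}, this is the homotopy theory of symmetric monoidal $n$-groupoids once $k\ge n+2$, as predicted in \cite{BD95}.
\end{example}

\begin{example}[Ring spectra]
Connective $E_\infty$ ring spectra are the algebras for a one-sorted theory \cite{GGN15}, although this theory does not come from an operad in spaces. Case (I) gives a signature whose $n$-dimensional algebras have the homotopy theory of connective $n$-truncated $E_\infty$ ring spectra.
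\end{example}

\section{Completion and finiteness}\label{sec:completion}

In this section we prove Theorems~\ref{thm:completion} and~\ref{thm:finite}. Both rest on one construction, which divides the $k$-cells of an algebra by its $(k+1)$-cells.

\subsection{The completion theorem}

A $k$-globular space has a \emph{constant extension}, with $X_j=X_k$ for $j\ge k$ and with identities as the new source and target maps. For $j\ge k$, the map $X_{j+1}\to\partial_{j+1}X$ is then the diagonal of $X_j\to\partial_jX$.

Call $X\in\cM$ \emph{$k$-complete} if $\iota_j$ is an equivalence for $j\ge k$. Equivalently, the source maps $X_{j+1}\to X_j$ are equivalences for $j\ge k$. The maps $\iota_j$ then identify $X$, naturally as a globular space, with the constant extension of its part in dimensions $\le k$.

\begin{lem}\label{lem:cartesian}
A full map between $k$-complete algebras is cartesian in dimensions $\ge k$. If the target is complete, the same holds over any union of its components.
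\end{lem}
\begin{proof}
Let $j\ge k$. The cells lying above a $j$-frame form the constant globular space on its space of fillers. Apply Lemma~\ref{lem:full}(\textit{b}).
\end{proof}

\begin{lem}\label{lem:reflection}
Let $\cC\subset\cM$ be a full subcategory and let $R$ be an endofunctor of $\cC$ with $k$-complete values. Suppose $\eta\colon X\to RX$ is natural, full, and an equivalence below dimension $k$. Then $R$ is the reflection onto the $k$-complete objects of $\cC$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:cartesian}, a full map between $k$-complete algebras is an equivalence if it is so below dimension $k$. This applies to $\eta_Y$ for $k$-complete $Y$. It also applies to $R\eta_X$, which is full by naturality and Lemma~\ref{lem:full}(\textit{a}). Now use \cite[5.2.7.4]{HTT}.
\end{proof}

Fix $n\ge1$. An algebra is \emph{$n$-coskeletal} if $X_d\to\partial_dX$ is an equivalence for $d>n$. Operations above dimension $n$ are then unique, so these algebras form a reflective subcategory equivalent to $\cM^n$. The unit $X\to\cosk_nX$ is an equivalence in dimensions $\le n$. Let $\cN_k$ consist of the algebras that are $n$-coskeletal and $k$-complete. Every $n$-coskeletal algebra lies in $\cN_{n+1}$.

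\begin{prop}\label{prop:step}
For $0\le k\le n+1$, the subcategory $\cN_k\subset\cM$ has a reflection $L_k$, and $\cosk_nX\to L_kX$ is full.
\end{prop}

\begin{proof}
We use descending induction, starting from $L_{n+1}=\cosk_n$. Let $k\le n$ and assume the statement for $k+1$. Put $\cN=\cN_{k+1}$. For a globular set $P$ put $\gen P=L_{k+1}FP$, so that $\Map(\gen P,X)\simeq X(P)$ for $X\in\cN$.

\smallskip\noindent
\emph{Step 1: unique fillers.} For a finite set $R$, let $T_R$ be the $(n-1)$-truncation of $\bT\gen R$. This is a $\bT$-algebra with the same components, and $\Pi T_R$ lies in $\cN_0$.

Call an object of $\cN_{/\Pi T_R}$ \emph{rigid} if its structure map is cartesian over $\Lambda(R)$ in dimensions $\ge k+1$. Call a morphism in this slice \emph{anodyne} if mapping it into any rigid object gives an equivalence. Attaching a cell of dimension $\ge k+1$ over $\Lambda(R)$ is anodyne. Anodyne maps are closed under composition and pushout. If $f$ and $gf$ are anodyne then so is $g$; in particular, the codiagonal of an anodyne map is anodyne.

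We claim that $\varepsilon\colon\gen P\to\Pi T_{\pi_0P}$ is rigid for every forest $P$. The map $\cosk_nFP\to\Pi T_{\pi_0P}$ is full over $\Lambda$. In dimensions $\le n$ this holds because $\Theta$ is a coherator and the truncation map is $n$-connected. In higher dimensions it holds because both sides are coskeletal. By the induction hypothesis and Lemma~\ref{lem:full}(\textit{a}), $\gen P\to\Pi T_{\pi_0P}$ is full over $\Lambda$. Lemma~\ref{lem:cartesian} proves the claim.

\smallskip\noindent
\emph{Step 2: the quotient.} For a nonempty finite set $S$, let $V(S)\in\cN$ be freely generated by a $k$-frame and an $S$-indexed family of fillers. Let $J_m=\Sigma^k[D_0,\dots,D_0]$ be the tree consisting of a chain of $m$ cells of dimension $k+1$. An ordering of $S$ gives a map $V(S)\to\gen{J_{|S|-1}}$.

Work over $\Pi T_{\{*\}}$, sending all generating cells to the generator. These maps are anodyne and have rigid targets. So the domain functor is fully faithful on the full subcategory of the arrow category that they span. It follows that they assemble into a natural transformation
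\[
V(S)\to J(S),\qquad J(S)\simeq\gen{J_{|S|-1}},
\]
of functors on all nonempty finite sets. By uniqueness, the inclusion of an interval in an ordered set induces the evident inclusion of trees.

For $X\in\cN$, the functor $S\mapsto\Map(J(S),X)$ therefore sends a union of two sets meeting in one point to a pullback. It defines a groupoid object over $\partial_kX$, with objects $X_k$ and morphisms $X_{k+1}$. Let $X'_k$ be its colimit. Groupoid objects in spaces are effective, so $X_k\to X'_k$ is surjective and, naturally in $X$,
\begin{equation}\label{eq:effective}
X(J_m)\simeq X_k\times_{X'_k}\cdots\times_{X'_k}X_k\qquad(m+1\text{ factors}).
\end{equation}

Let $X'$ be the constant extension of $(X_0,\dots,X_{k-1},X'_k)$. The case $m=1$ of \eqref{eq:effective} defines a natural map of globular spaces $\eta\colon X\to X'$ up to dimension $k+1$, and we extend it constantly. It is an equivalence below dimension $k$, surjective in dimension $k$, and cartesian above. In particular it is full. We must now make it a map of algebras.

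\smallskip\noindent
\emph{Step 3: the \v Cech nerve.} Let $X^\bul$ be the \v Cech nerve of $\eta$ in globular spaces. By \eqref{eq:effective},
\[
X^{[m]}_j\simeq
\begin{cases}
X_j & j<k,\\
X(J_m) & j=k,\\
X(J_{2m+1}) & j>k.
\end{cases}
\]
Hence, for any finite globular set $P$, the functor $X\mapsto X^\bul(P)$ is corepresented by a cosimplicial object $P^\bul$ of $\cN$. We have $P^{[0]}=\gen P$ and $D_k^\bul=J(\bul)$.

Suppose $P$ is a forest, decomposed as in (T3), and consider an attached piece $\Sigma^kT$ where $T$ has $l$ objects. Since $X$ is $(k+1)$-complete, the map $X(\Sigma^kT)\to X'(\Sigma^kT)$ is the projection to $X'_k$ from the $l$-fold fiber power of $X_k$. Its \v Cech nerve in degree $m$ is the $l(m+1)$-fold fiber power. Therefore $P^{[m]}\simeq\gen{P_m}$, where the forest $P_m$ is obtained by replacing each such $\Sigma^kT$ with $J_{l(m+1)-1}$.

The codegeneracy $P^{[m]}\to P^{[0]}$ sends objects of $P_m$ to objects of the corresponding trees of $P$. By (T1), its composite with $\varepsilon_P$ is equivalent to $\varepsilon_{P_m}$. By Step 1,
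\begin{equation}\label{eq:rigid}
P^{[m]}\to P^{[0]}\to\Pi T_{\pi_0P}\quad\text{is rigid.}
\end{equation}

Now define
\[
A_k^\bul=V(\bul),\qquad A_d^\bul=(\partial D_d)^\bul\quad(d>k).
\]
Let $d\ge k$, and take any map $D_d^{[m]}\to\Pi T_R$ sending the generating $k$-cells into $\Lambda(R)$. We claim that
\begin{equation}\label{eq:anodyne}
A_d^{[m]}\to D_d^{[m]}\quad\text{is anodyne.}
\end{equation}
For $d=k$, this map attaches $m$ cells of dimension $k+1$. For $d=k+1$, both its source and its target are obtained by attaching $(k+1)$-cells to the free object on $2m+2$ fillers of a $k$-frame, so cancellation applies. For $d>k+1$, it is the codiagonal of the map for $d-1$.

\smallskip\noindent
\emph{Step 4: the operations.} We lift $X\mapsto X^\bul$ to a functor from $\cN$ to simplicial objects of $\cM$, with $X^{[0]}=X$ as algebras. We proceed by induction on the dimension $d$ of a symbol $\theta$. Put $P=P_\theta$ and $R=\pi_0P$.

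If $d<k$, then $P$ has dimension less than $k$. The simplicial object $X^\bul$ is constant in these dimensions, and we use the operation of $X$.

Let $d\ge k$. The structure already defined in lower dimensions gives, by the Yoneda lemma, a map $b_\theta\colon(\partial D_d)^\bul\to P^\bul$. We need an extension to $D_d^\bul$ which is $\theta$ in degree $0$.

If $d=k$, then $(\partial D_k)^\bul$ is constant at $\gen{\partial D_k}$. Under this object, $V([m])$ is the coproduct of copies of $\gen{D_k}$ indexed by the maps $[0]\to[m]$. So $V(\bul)$ is left Kan extended from degree $0$, and $\theta\colon\gen{D_k}\to P^{[0]}$ extends uniquely to $V(\bul)\to P^\bul$. Thus for every $d\ge k$ we have a diagram
\[
D_d^\bul\longleftarrow A_d^\bul\longrightarrow P^\bul ,
\]
and $\theta$ gives an extension in degree $0$.

Since $[0]$ is terminal in $\Delta$, a map from a cosimplicial object to a constant one is determined by its part in degree $0$. So $\varepsilon_P$ and $\varepsilon_P\theta$ place this diagram over $\Pi T_R$. The generating cells of $D_d^{[m]}$ land in $\Lambda(R)$ because the value of $\theta$ is admissible.

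Mapping spaces of cosimplicial objects are ends. The space of extensions over $\Pi T_R$ is therefore a limit of the spaces of extensions of maps $A_d^{[m]}\to P^{[m']}$ to $D_d^{[m]}$. Each of these is contractible by \eqref{eq:rigid} and \eqref{eq:anodyne}. So an extension exists. The space of extensions in degree $0$ is also contractible, and this identifies the degree $0$ part of our extension with $\theta$.

\smallskip\noindent
\emph{Step 5: conclusion.} Since $\eta$ is full, $X(P)\to X'(P)$ is surjective for each forest $P$, and its \v Cech nerve is $X^\bul(P)$. Thus $X'(P)$ is the colimit of $X^\bul(P)$. By Lemma~\ref{lem:create}, the colimit of $X^\bul$ in $\cM$ has underlying globular space $X'$. This makes $\eta$ a natural map of algebras.

The algebra $X'$ is $k$-complete by construction. For $d>n$, the equivalence $X_d\to\partial_dX$ is the pullback of $X'_d\to\partial_dX'$ along a surjection, so $X'$ is $n$-coskeletal. By Lemma~\ref{lem:reflection}, $X\mapsto X'$ is the reflection of $\cN_{k+1}$ onto $\cN_k$. Composing it with $L_{k+1}$ completes the induction.
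\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
Let $Z_n$ be the reflection of $X$ into the complete $n$-coskeletal algebras, given by Proposition~\ref{prop:step}. The $Z_n$ form a tower under $X$, natural in $X$, and $X\to Z_n$ is full in dimensions $\le n$. By Lemma~\ref{lem:full}, the map of spaces underlying $Z_{n+1}\to Z_n$ is $n$-connected.

Put $LX=\lim_nZ_n$. This is complete, and $LX\to Z_n$ is bijective on $\pi_i$ for $i<n$. For a $d$-frame of $X$ and $n\ge d+2$, homotopy classes of fillers in $LX$ and in $Z_n$ therefore agree. Hence $X\to LX$ is full. Apply Lemma~\ref{lem:reflection} with $k=0$.
\end{proof}

\subsection{Finite signatures}\label{sec:finite}

For truncated algebras, the construction above uses only a finite amount of data. We make this precise as follows. Fix $d$ and suppose that $\Theta_{\le d}$ is finite. The definition \eqref{eq:pullback} makes sense with $\cS$ replaced by any $\infty$-category $\cC$ with finite limits, the types acting through the Yoneda embedding. Write $\cM^d(\cC)$ for the result.

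\begin{lem}\label{lem:compact}
Consider $\infty$-categories with finite limits and $d$-truncated mapping spaces, and functors preserving finite limits. The constructions sending $\cC$ to $\cM^d(\cC)$, to groupoid objects in $\cC$, and to commutative monoids in $\cC$ all preserve filtered colimits.
\end{lem}
\begin{proof}
The first is built from finitely many pullbacks and functor categories on finite simplicial sets.

For the second, let $G$ be a simplicial object satisfying the Segal conditions up to degree $j\ge2$. Then $G_j\simeq G(\Lambda^j_1)$. So $G_j\to G(\partial\Delta^j)$ is a section of $G(\partial\Delta^j)\to G(\Lambda^j_1)$, which is a pullback of $G_{j-1}\to G(\partial\Delta^{j-1})$. A section of an $l$-truncated map is $(l-1)$-truncated. Hence $G_j\to G(\partial\Delta^j)$ is an equivalence for $j\ge d+3$. Conversely, the same pullback shows inductively that the right Kan extension of a Segal diagram on $\Delta_{\le d+3}$ is Segal.

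Segal objects are thus equivalent to Segal diagrams on $\Delta_{\le d+3}$. The nerve of this category has finite skeleta, and only a finite skeleton matters for functors into our $\cC$. The Segal, groupoid, and monoid conditions each ask finitely many maps to be equivalences. So groupoid objects and monoid objects both commute with filtered colimits.

Finally, commutative monoids in $\cC$ are $(d+2)$-fold iterated monoid objects, by stabilization and additivity \cite[5.1.1.7, 5.1.2.2]{HA}.
\end{proof}

Suppose $X\in\cM^d$ and $X_d\to\partial_dX$ is $0$-truncated. In the constant extension of $X$, the map $X_{d+1}\to\partial_{d+1}X$ is a monomorphism. We say $X$ \emph{satisfies} a symbol $\theta\in\Theta_{d+1}$ if $b_\theta$ factors through this map. For a discrete algebra this is the equation associated with $\theta$.

\begin{prop}\label{prop:equations}
Let $\Theta$ be a symmetric monoidal signature with $\Theta_{\le d}$ finite. There is a finite $E\subset\Theta_{d+1}$ such that every discrete $\Theta_{\le d}$-algebra satisfying $E$ satisfies all of $\Theta_{d+1}$.
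\end{prop}
\begin{proof}
For $0\le k\le d$ and $E\subset\Theta_{d+1}$, let $\cK_k^E\subset\cM^d$ consist of those $X$ such that
\begin{itemize}
\item each $X_j$ is $d$-truncated and $X_d\to\partial_dX$ is $0$-truncated;
\item $\iota_j$ is an equivalence for $k\le j<d$; and
\item $X$ satisfies $E$.
\end{itemize}
We omit $E$ when it is all of $\Theta_{d+1}$. Constant extension identifies $\cK_k$ with a full subcategory of $\cN_k$ for $n=d+1$.

Let $\cC_k^E\subset\Fun(\cK_k^E,\cS)$ be the full subcategory generated under finite limits by the functors $X\mapsto X_j$. It has $d$-truncated mapping spaces and contains a tautological algebra, which we also write as $X$.

Each condition defining $\cK_k^E$ is locality with respect to maps between compact objects. So $\cK_k^E$ is reflective and closed under filtered colimits, and the reflection into $\cK_k$ is the colimit of the reflections into $\cK_k^E$ for finite $E$. The objects of $\cC_k^E$ are corepresentable and preserve filtered colimits. The Yoneda lemma now shows that
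\begin{equation}\label{eq:colimit}
\operatorname*{colim}_{E\text{ finite}}\ \cC_k^E\longrightarrow\cC_k
\end{equation}
is fully faithful. Its image is closed under finite limits and contains the generators, so it is an equivalence.

Let $k<d$. Steps 3 and 4 of Proposition~\ref{prop:step} give a groupoid object $X^\bul$ in $\cM^d(\cC_{k+1})$, with $X^{[0]}\simeq X$. It has the following two properties.
\begin{itemize}
\item[(i)] The face map $X^{[1]}\to X$ is cartesian in each dimension other than $k$.
\item[(ii)] For $k\le j<d$, the source map $X^\bul_{j+1}\to X^\bul_j$ is a fully faithful map of groupoid objects.
\end{itemize}
These properties ask finitely many maps to be equivalences. By Lemma~\ref{lem:compact} and \eqref{eq:colimit}, such a groupoid object exists in $\cM^d(\cC^E_{k+1})$ for all sufficiently large finite $E$.

Evaluate it at $X\in\cK^E_{k+1}$, and let $\eta\colon X\to X'$ be the levelwise quotient. The $j$th matching map of $X^{[1]}\to X$ is the pullback of that of $\eta$ along the surjection $X_j\to X'_j$. By (i), $\eta$ is cartesian outside dimension $k$, and it is therefore full. By Lemma~\ref{lem:create} it is a map of algebras. By (ii), the source maps $X'_{j+1}\to X'_j$ are monomorphisms for $j\ge k$. They have the sections $\iota_j$, so they are equivalences.

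Since $\eta$ is full and is cartesian in dimension $d$, the map $X'_d\to\partial_dX'$ is $0$-truncated, and $X$ and $X'$ satisfy the same symbols. It follows that the fibers of $X'_k\to\partial_kX$ are $(d-k)$-truncated. Thus $X'$ lies in $\cK_k^E$.

It remains to treat $k=0$. By Proposition~\ref{prop:complete}, the tautological algebra in $\cM^d(\cC_0)$ is $\Pi Z$ for a commutative monoid $Z$ in $\cC_0$. Here $\Pi$ makes sense in any $\infty$-category with finite limits, because it preserves limits and filtered colimits. By Lemma~\ref{lem:compact} and \eqref{eq:colimit}, both $Z$ and the equivalence $X\simeq\Pi Z$ exist in $\cC_0^E$ for sufficiently large finite $E$. For such $E$, every object of $\cK_0^E$ comes from a $d$-truncated $E_\infty$-space, and so satisfies all of $\Theta_{d+1}$.

Choose one finite $E$ large enough for all $k$. A discrete algebra satisfying $E$ lies in $\cK_d^E$. Taking quotients $d$ times gives an object of $\cK_0^E$ satisfying the same symbols, and this object satisfies them all.
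\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\Theta_0$ consist of a unit and a binary product. Then every $FP$ has a linear object. Suppose we have chosen a finite $\Theta_{\le d}$, with linear types, for which all linear $j$-frames have linear fillers when $j\le d$. Extend it to a symmetric monoidal signature $\Theta^+$ by taking the canonical symbols above dimension $d$. Let $E\subset\Theta^+_{d+1}$ be given by Proposition~\ref{prop:equations}.

Define $\Theta_{d+1}$ to consist of $E$, the identity $\iota_d$, a composition and an inversion of $(d+1)$-cells, and one further symbol for each $\theta\in\Theta_d$. The arity of this last symbol is obtained from $P_\theta$ by replacing each $d$-cell with a $(d+1)$-cell. Its type is the pair of values of $\theta$ on the sources and on the targets. All of these types are linear, and $\Theta_{d+1}$ is finite.

In any $\Theta_{\le d+1}$-algebra, being joined by a $(d+1)$-cell is now an equivalence relation on $d$-cells, and the operations in $\Theta_d$ respect it. The quotient satisfies $E$, because inputs lift from its constant extension to the original algebra. It therefore satisfies all of $\Theta^+_{d+1}$.

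Apply this to $FP$, where $P$ is a forest of dimension $\le d+1$. Each linear $(d+1)$-frame of $FP$ is the type of a symbol in $\Theta^+_{d+1}$. Its two sides agree in the quotient, so it has a filler in $FP$. By (T2) the same holds for every forest. This completes the induction.
\end{proof}

\end{document}
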